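\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,bm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bP}{\bm{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dil}{\mathrm{dil}}
\DeclareMathOperator{\dist}{dist}
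\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[HUPs of all orders for solenoidal fields]{Heisenberg Uncertainty Principles of all orders for solenoidal fields: sharp constants and optimal stability chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that divergence-free vector fields on $\R^N$, $N\ge2$, satisfy, for every integer $m\ge0$,
\[
\int_{\R^N}|\nabla^{m+1}\bU|^2dx\int_{\R^N}|x|^2|\nabla^m\bU|^2dx\ \ge\ (1+\nu_0)^2\Big(\int_{\R^N}|\nabla^m\bU|^2dx\Big)^2 ,
\]
where $\nu_0^2=\frac{(N-2)^2}{4}+m(N-1)+\min\{2,N-1\}$, and that the constant is sharp. For $N\ge3$, the cases $m=0$ and $m=1$ are due to Hamamoto and to Do, Duong, Lam, Lu and Nguyen. The inequality belongs to a fractional family with one more real parameter. For the whole family we find all the optimizers, and we write the deficit as an infinite sum of squared distances. We then study the distances to the dilation invariant families. For $N\ge3$ we determine all the weights with which the deficit controls them. In particular, the last constant in the chain of Do, Duong, Lam, Lu and Nguyen, whose sharpness was left open, is sharp for $N\ge3$. For $N=2$ it is not sharp. We find its optimal value, which is given by the root of an explicit equation and not by a spectral gap. The results extend to coclosed differential forms of every degree.
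\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Stability of uncertainty principles}
The Heisenberg Uncertainty Principle (HUP) is the inequality $\|\nabla u\|_2\||x|u\|_2\ge\frac N2\|u\|_2^2$ on $\R^N$, whose optimizers are the Gaussians. McCurdy and Venkatraman \cite{MV21} showed that its deficit controls the distance to the Gaussians. Fathi \cite{Fat21} made the constants explicit, and Cazacu, Flynn, Lam and Lu \cite{CFLL24} found the best ones. Do, Lam, Lu and Nguyen treated the $L^2$-Caffarelli--Kohn--Nirenberg inequalities by Laguerre expansions in \cite{DLLN1}. In \cite{DLLN2} they transferred the results to scalar fractional HUPs by the Fourier transform.

These sharp results start from the deficit in sum form. This is a quadratic form, so its stability constants are spectral gaps. A dilation then gives an estimate for the deficit in product form. But the natural distance for the product form is the distance to \emph{all} the dilates of the optimizers, and the first radial excitation of an optimizer is tangent to this set. So it is not clear whether the gap given by this excitation remains optimal.

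\subsection{Solenoidal fields and higher order inequalities}
Maz'ya \cite[Section 3.9]{Maz18} asked how much the constant in the HUP improves for solenoidal, that is, divergence-free, fields. His question is the case $m=0$ of the problem of the best constant in
\begin{equation}\label{HUPm}
\int_{\R^N}|\nabla^{m+1}\bU|^2dx\int_{\R^N}|x|^2|\nabla^m\bU|^2dx\ \ge\ C^2\Big(\int_{\R^N}|\nabla^m\bU|^2dx\Big)^2,\qquad \dv\bU=0 .
\end{equation}
Here $\nabla^m\bU$ is the tensor of all the derivatives of order $m$, with the Euclidean norm. The following cases are known.

\begin{theorema}[\cite{CFL22,Ham23,HLZ,DDLLN2}]
The best constant in \eqref{HUPm} is $C=1+\sqrt{m+1}$ for $N=2$. For $N\ge3$ it is $1+\frac12\sqrt{N^2-4N+12}$ if $m=0$, and $1+\frac12\sqrt{N^2+8}$ if $m=1$.
\end{theorema}

The planar case is due to Cazacu, Flynn and Lam \cite{CFL22} for $m=0$, and to Hu, Liu and Zou \cite{HLZ} for all $m$. The paper \cite{HLZ} also treats scalar functions and curl-free fields in all dimensions. For $N\ge3$, the case $m=0$ is due to Hamamoto \cite{Ham23}, and the case $m=1$ to Do, Duong, Lam, Lu and Nguyen \cite{DDLLN2}. The same five authors proved sharp stability estimates, for $m=0$ in \cite{DDLLN1} and for $m=1$ in \cite{DDLLN2}. We recall the second result. The deficit $\delta_1$, the distance and the sets $\cG^{\dil}$ are defined in the next subsection.

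\begin{theorema}[{\cite[Theorem 1.3(ii)]{DDLLN2}}]\label{ThB}
Let $m=1$, and let $n=4,3,6,5$ for $N=2$, $N=3$, $N=4$, $N\ge5$, respectively. There are explicit numbers $0=\tau_0<\dots<\tau_n=2$ and explicit finite dimensional spaces $\cG_0\subset\dots\subset\cG_{n-1}$ such that
\[
\delta_1(\bU)\ \ge\ \sum_{k=1}^n(\tau_k-\tau_{k-1})\dist^2(\bU,\cG_{k-1}^{\dil})
\]
for all solenoidal fields. The first $n-1$ constants are sharp.
\end{theorema}

The last constant corresponds to the first radial excitation, and its sharpness is left open in \cite{DDLLN2}. A similar question for $m=0$ is raised in \cite{DDLLN1}. We solve \eqref{HUPm} for all $N$ and $m$, and we answer both questions.

\subsection{Main results}
Fix $N\ge2$, an integer $m\ge0$ and a real number $\alpha\ne0$. With $\Lambda=(-\Delta)^{1/2}$, let
\begin{gather*}
I(\bU):=\int_{\R^N}|\Lambda^{2\alpha-1}\nabla^m\bU|^2dx,\qquad J(\bU):=\int_{\R^N}|x|^2|\nabla^m\bU|^2dx,\\
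\|\bU\|^2:=\int_{\R^N}|\Lambda^{\alpha-1}\nabla^m\bU|^2dx .
\end{gather*}
For $\alpha=1$ these are the three integrals in \eqref{HUPm}, and the setting of \cite{DDLLN2} is $m=\alpha=1$. Let $\cX$ be the completion, for the norm $(I+J)^{1/2}$, of the real solenoidal fields with $\widehat\bU\in C_c^\infty(\R^N\setminus\{0\})$. It contains the solenoidal fields for which $I$ and $J$ are finite, see Lemma \ref{lem:cyl}. All distances are taken in the norm $\|\cdot\|$. This norm is preserved by the dilations
\[
\bU_\lambda(x):=\lambda^{\frac N2+1-m-\alpha}\bU(\lambda x),\qquad\lambda>0,
\]
and we put $\cG^{\dil}:=\{\bE_\lambda:\bE\in\cG,\ \lambda>0\}$.

Let $\cH_k$ be the space of real harmonic polynomials which are homogeneous of degree $k$, and let $c_k=k(k+N-2)$. For $k\ge1$ we consider the following spaces of fields on $\bS^{N-1}$, each with a number $\gamma$:
\begin{align*}
\cY_{P,k}&:=\{\ii^{k-1}\nabla_\sigma\phi:\ \phi\in\cH_k\},&\gamma&:=c_k-N+3,\\
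\cY_{T,k}&:=\{\ii^k\bP|_{\bS^{N-1}}:\ \bP\in\cH_k^N,\ x\cdot\bP=0,\ \dv\bP=0\},&\gamma&:=c_k .
\end{align*}
For $N=2$ the spaces $\cY_{T,k}$ with $k\ge2$ are trivial, and we omit them. We set
\[
\nu(\gamma):=\sqrt{\tfrac{(N-2)^2}{4}+m(N-1)+\gamma},\qquad \nu_0:=\nu\big(\min\{2,N-1\}\big).
\]
For $Y$ in one of these spaces, $\nu=\nu(\gamma)$ and $j\ge0$, we define a field $\bE$ by
\begin{equation}\label{modes}
\widehat\bE(\rho\sigma)=\rho^{-m-\frac{N-2}{2}}\,y^{\frac{\nu}{2|\alpha|}}e^{-\frac y2}L_j^{(\nu/|\alpha|)}(y)\,Y(\sigma),\qquad y=\frac{\rho^{2\alpha}}{|\alpha|},
\end{equation}
where $L_j^{(\cdot)}$ is the Laguerre polynomial. The \emph{level} of $\bE$ is $\nu-\nu_0+2|\alpha|j$. Let $0=\tau_0<\tau_1<\cdots$ be the distinct levels, and let $\cG_n$ be the span of the fields \eqref{modes} with level at most $\tau_n$. For $m=\alpha=1$ these are the numbers and the spaces of Theorem \ref{ThB}, see Subsection \ref{sec:blocks}.

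The first result gives the sharp constant and the optimizers.

\begin{theorem}\label{thm:sharp}
For all $\bU\in\cX$,
\begin{equation}\label{main}
I(\bU)\,J(\bU)\ \ge\ (|\alpha|+\nu_0)^2\,\|\bU\|^4 .
\end{equation}
Equality holds if and only if $\bU\in\cG_0^{\dil}$, that is,
\[
\widehat\bU(\rho\sigma)=\rho^{\nu_0\sgn\alpha-m-\frac{N-2}{2}}e^{-b\rho^{2\alpha}}\big(v-(v\cdot\sigma)\sigma+\ii A\sigma\big),
\]
where $b>0$, $v\in\R^N$, $A$ is a real antisymmetric matrix, $A=0$ if $N\ge4$, and $v=0$ if $N=2$. In particular, for $N\ge3$ the best constant in \eqref{HUPm} is
\[
C=1+\tfrac12\sqrt{(N-2)^2+4m(N-1)+8}.
\]
\end{theorem}

The deficits in product form and in sum form are
\[
\delta_1(\bU):=\sqrt{I(\bU)J(\bU)}-(|\alpha|+\nu_0)\|\bU\|^2,\qquad
\delta_2(\bU):=I(\bU)+J(\bU)-2(|\alpha|+\nu_0)\|\bU\|^2 .
\]
The second result completes the finite chains of \cite{DDLLN1,DDLLN2} to an identity.

\begin{theorem}\label{thm:sum}
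Let $\bU\in\cX\setminus\{0\}$ and $\lambda_*:=(J(\bU)/I(\bU))^{1/(4\alpha)}$. Then
\[
\delta_2(\bU)=2\sum_{n\ge1}(\tau_n-\tau_{n-1})\dist^2(\bU,\cG_{n-1}),\qquad
\delta_1(\bU)=\sum_{n\ge1}(\tau_n-\tau_{n-1})\dist^2(\bU_{\lambda_*},\cG_{n-1}).
\]
\end{theorem}

The third result describes, for $N\ge3$, all the stability chains with the dilation invariant families.

\begin{theorem}\label{thm:prod}
Let $\eta_1,\eta_2,\ldots\ge0$. If $\eta_1+\dots+\eta_n\le\tau_n$ for every $n$, then
\begin{equation}\label{chain}
\delta_1(\bU)\ \ge\ \sum_{n\ge1}\eta_n\dist^2(\bU,\cG_{n-1}^{\dil})\qquad\text{for all }\bU\in\cX .
\end{equation}
For $N\ge3$, this condition on the weights is also necessary.
\end{theorem}

So the last constant in Theorem \ref{ThB} is sharp for $N\ge3$. Taking $m=0$, $\alpha=1$ and a single nonzero weight, at the index $n$ with $\tau_n=2$, we also see that the constant $2$ in the single-distance product estimate of \cite{DDLLN1} is sharp.

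In dimension two the answer is different. For $\kappa\ge1$ and $2<S\le4$, let
\begin{equation}\label{Phi}
\Phi_\kappa(S):=\sup_{0<z<1}\ (1-z)^\kappa\sum_{j\ \mathrm{odd}}\frac{(\kappa)_j}{j!}\,\frac{z^j}{S-2j},
\end{equation}
where $(\kappa)_j=\kappa(\kappa+1)\cdots(\kappa+j-1)$. For $0<h\le\infty$, let $S(\kappa,h)$ be the unique solution in $(2,4)$ of
\begin{equation}\label{root}
\min\{h,S\}\,\Phi_\kappa(S)=1 ,
\end{equation}
see Lemma \ref{lem:root}.

\begin{theorem}\label{thm:two}
Let $N=2$, and let $n$ be the index with $\tau_n=2|\alpha|$. Let $\kappa=1+\sqrt{m+1}/|\alpha|$ and $g=\sqrt{m+2}-\sqrt{m+1}$. Let $g^*$ be the smallest of the numbers $\sqrt{m+1+k^2}-\sqrt{m+1}$, $k\ge1$, which is at least $2|\alpha|$. Then
\begin{equation}\label{chain2}
\delta_1(\bU)\ \ge\ \sum_{k=1}^{n-1}(\tau_k-\tau_{k-1})\dist^2(\bU,\cG_{k-1}^{\dil})+(\tau-\tau_{n-1})\dist^2(\bU,\cG_{n-1}^{\dil})
\end{equation}
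holds for all $\bU\in\cX$ if and only if
\[
\tau\ \le\ \tau^*:=\min\big\{g^*,\ |\alpha|\,S(\kappa,g/|\alpha|)\big\}.
\]
If $n\ge2$ and $\tau=\tau^*<g^*$, then no positive multiple of $\dist^2(\bU,\cG_k^{\dil})$, for any $k$, can be added to the right-hand side.
\end{theorem}

For $m=\alpha=1$ we have $g^*=2\sqrt2$ and $\tau^*=S(1+\sqrt2,\sqrt3-\sqrt2)>2$. So for $N=2$ the last constant in Theorem \ref{ThB}, namely $2+\sqrt2-\sqrt{11}\approx0.0976$, is not sharp. Its optimal value is
\[
S(1+\sqrt2,\sqrt3-\sqrt2)+\sqrt2-\sqrt{11}\approx0.1944 .
\]
The decimal values are not used in the proofs. For $N=2$ we do not describe all the admissible weights in \eqref{chain}.

These theorems give the sharp stability constant for all the parameters.

\begin{corollary}\label{cor:first}
Let $g=\nu(\gamma)-\nu_0$, where $\gamma=N-1$ for $N\ge4$, $\gamma=6$ for $N=3$, and $\gamma=2$ for $N=2$. The best constant $c$ in $\delta_1(\bU)\ge c\dist^2(\bU,\cG_0^{\dil})$ is
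\[
\min\{g,\,2|\alpha|\}\quad\text{for }N\ge3,\qquad
\min\big\{g,\ |\alpha|\,S(1+\nu_0/|\alpha|,\infty)\big\}\quad\text{for }N=2 .
\]
\end{corollary}

\subsection{The method}
The use of the Fourier transform, of the sum form and of Laguerre polynomials comes from \cite{CFLL24,DLLN1,DLLN2,DDLLN1,DDLLN2}. For transverse fields on $\R^3$, a momentum space approach also appears in the work of Bialynicki-Birula and Bialynicka-Birula on photons \cite{BB12}. We change the order of the steps in \cite{DDLLN2} and apply the Fourier transform before any decomposition. The constraint then says that $\widehat\bU$ is tangent to the spheres, and the order $m$ only adds a constant to the angular operator. So no one-dimensional problem of high order appears, and Theorems \ref{thm:sharp} and \ref{thm:sum} have short proofs.

For Theorem \ref{thm:prod}, we add to a test field a large multiple of an optimizer with a different angular part. This fixes the scale of the nearest point and costs no deficit. It is possible when $\dim\cG_0\ge2$, that is, when $N\ge3$.

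The main difficulty is Theorem \ref{thm:two}. It reduces to a sharp inequality between a quadratic form with two positive directions and a weighted supremum norm of a power series (Proposition \ref{prop:key}). We prove it by constructing a path of two-point test functionals, and by choosing a point of the path which depends on the series.

Section \ref{sec:pre} contains the radial and the angular expansions, and Section \ref{sec:fourier} diagonalizes the deficit. Theorems \ref{thm:sharp} and \ref{thm:sum} are proved in Section \ref{sec:proofs}, Theorem \ref{thm:prod} in Section \ref{sec:prod}, and Theorem \ref{thm:two} in Section \ref{sec:two}. Section \ref{sec:forms} treats differential forms.

Throughout, the Fourier transform is unitary, $\xi=\rho\sigma$ with $\sigma\in\bS^{N-1}$, and $\nabla_\sigma$ and $\Delta_\sigma$ act on each Cartesian component. Fields whose difference is a polynomial are identified.

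\section{Preliminaries}\label{sec:pre}

\subsection{Laguerre functions}
Let $\nu>0$, $\kappa=1+\nu/|\alpha|$ and $y=e^{2\alpha t}/|\alpha|$. We set
\[
e_j(t):=\Big(\frac{2\,j!}{\Gamma(\kappa+j)}\Big)^{\frac12}y^{\frac{\kappa-1}{2}}e^{-\frac y2}L_j^{(\kappa-1)}(y),\qquad b_j:=\Big(\frac{(\kappa)_j}{j!}\Big)^{\frac12}.
\]
Since $e^{2\alpha t}dt=\frac12|dy|$, the functions $e_j$ form an orthonormal basis of $L^2(\R,e^{2\alpha t}dt)$, see \cite[Chapter V]{Sze}. Part (ii) below is the classical expansion of an $SU(1,1)$ coherent state \cite{Per86}.

\begin{lemma}\label{lem:lag}\leavevmode
\begin{itemize}
\item[(i)] A real function $v=\sum_ja_je_j$ belongs to $\mathcal D:=\{v\in H^1(\R):e^{2\alpha t}v\in L^2(\R)\}$ if and only if $\sum_jja_j^2<\infty$. In this case
\[
\int_\R\big(|v'|^2+\nu^2v^2+e^{4\alpha t}v^2\big)dt=2\sum_{j\ge0}\big(|\alpha|+\nu+2|\alpha|j\big)a_j^2 .
\]
\item[(ii)] For $\lambda>0$ and $\theta=\frac{1-\lambda^{2\alpha}}{1+\lambda^{2\alpha}}$, we have $\lambda^{-\alpha}e_0(t-\log\lambda)=(1-\theta^2)^{\kappa/2}\sum_{j\ge0}b_j\theta^je_j(t)$.
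\end{itemize}
\end{lemma}

\begin{proof}
(i) The left-hand side is the square of a Hilbert norm on $\mathcal D$. The space $C_c^\infty(\R)$ is dense in $\mathcal D$, and $\mathcal D\subset L^2(e^{2\alpha t}dt)$ by the Cauchy--Schwarz inequality. We have $e_j\in\mathcal D$ since $\nu>0$. In the variable $t$, Laguerre's equation reads
\[
-e_j''+\nu^2e_j+e^{4\alpha t}e_j=2\big(|\alpha|+\nu+2|\alpha|j\big)e^{2\alpha t}e_j .
\]
By density, the inner product in $\mathcal D$ of $e_j$ and $v\in\mathcal D$ is $2(|\alpha|+\nu+2|\alpha|j)a_j$. Hence the $e_j$ form a complete orthogonal system in $\mathcal D$, and (i) follows.

(ii) The translation replaces $y$ by $\lambda^{-2\alpha}y$. We compute the coefficients from
\[
\int_0^\infty y^{\kappa-1}e^{-sy}L_j^{(\kappa-1)}(y)\,dy=\frac{\Gamma(\kappa+j)}{j!}\,\frac{(s-1)^j}{s^{\kappa+j}},\qquad s=\frac{1+\lambda^{-2\alpha}}{2},
\]
using $(s-1)/s=\theta$ and $\lambda^{-2\alpha}/s^2=1-\theta^2$.
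\end{proof}

\subsection{Tangent fields on the sphere}
Let $\cY$ be the real Hilbert space of all $Y\in L^2(\bS^{N-1};\C^N)$ with $\sigma\cdot Y=0$ and $Y(-\sigma)=\overline{Y(\sigma)}$. The next lemma is a form of the Hodge decomposition on the sphere, see also \cite{IT78}.

\begin{lemma}\label{lem:sphere}
The space $\cY$ is the orthogonal sum of the spaces $\cY_{P,k}$ and $\cY_{T,k}$, $k\ge1$. Let $Y_0,Y_1,\dots$ be an orthonormal basis taken from these spaces, ordered so that the corresponding numbers satisfy $\gamma_0\le\gamma_1\le\cdots$. Then
\[
\int_{\bS^{N-1}}|\nabla_\sigma Y|^2d\sigma=\sum_i\gamma_iv_i^2\qquad\text{for }Y=\sum_iv_iY_i\in\cY\cap H^1 .
\]
Moreover $\gamma_0=\min\{2,N-1\}$, and $\gamma_1=\gamma_0$ if and only if $N\ge3$.
\end{lemma}

\begin{proof}
A smooth tangent field is $\nabla_\sigma f+Z$, where $Z$ is tangent and divergence-free on the sphere. By \cite[Subsection 4.1 and Lemma 4.1]{DDLLN2}, $Z$ has mean zero, and its componentwise projection on the harmonics of degree $k$ is the restriction of a harmonic homogeneous $\bP$ with $x\cdot\bP=0$ and $\dv\bP=0$. The expansions of $f$ and $Z$ converge in $C^\infty$, and their terms are orthogonal. The fields $\nabla_\sigma\phi$ and $\bP$ have the parities $(-1)^{k-1}$ and $(-1)^k$. So the condition $Y(-\sigma)=\overline{Y(\sigma)}$ gives the factors $\ii^{k-1}$ and $\ii^k$.

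We have $-\Delta_\sigma\bP=c_k\bP$. For $\phi\in\cH_k$ we have $\nabla_\sigma\phi=\nabla\phi-k\phi\sigma$ on the sphere, and
\[
-\Delta_\sigma\nabla\phi=c_{k-1}\nabla\phi,\qquad-\Delta_\sigma(\phi\sigma)=(c_k+N-1)\phi\sigma-2\nabla_\sigma\phi .
\]
So the tangential part of $-\Delta_\sigma\nabla_\sigma\phi$ is $(c_{k-1}+2k)\nabla_\sigma\phi=(c_k-N+3)\nabla_\sigma\phi$. This gives the formula for smooth $Y$, and the general case follows by density.

Finally, $\gamma$ increases with $k$ in each family. The space $\cY_{P,1}=\{v-(v\cdot\sigma)\sigma:v\in\R^N\}$ has $\gamma=2$ and dimension $N$. The space $\cY_{T,1}=\{\ii A\sigma:A^T=-A\}$ has $\gamma=N-1$ and dimension $N(N-1)/2$.
\end{proof}

We write $\nu_i:=\nu(\gamma_i)$, which agrees with the definition of $\nu_0$. Note that $\nu_i\to\infty$.

\section{The poloidal and the toroidal fields}\label{sec:fourier}

\subsection{The three integrals}
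For a real solenoidal field $\bU$, let
\[
u(t,\sigma):=\rho^{m+\frac{N-2}{2}}\,\widehat\bU(\rho\sigma),\qquad\rho=e^t .
\]
Since $\xi\cdot\widehat\bU=0$ and $\widehat\bU(-\xi)=\overline{\widehat\bU(\xi)}$, we have $u(t,\cdot)\in\cY$. We write $u=\sum_iu_i(t)Y_i(\sigma)$, with real $u_i$.

\begin{lemma}\label{lem:cyl}
The map $\bU\mapsto u$ identifies $\cX$ with the space of all $u\in H^1(\R\times\bS^{N-1})$ such that $u(t,\cdot)\in\cY$ and $e^{2\alpha t}u\in L^2$. We have
\begin{equation}\label{cyl}
I=\sum_i\int_\R e^{4\alpha t}u_i^2\,dt,\quad J=\sum_i\int_\R\big(|u_i'|^2+\nu_i^2u_i^2\big)dt,\quad\|\bU\|^2=\sum_i\int_\R e^{2\alpha t}u_i^2\,dt .
\end{equation}
The space $\cX$ contains every real solenoidal field with $\widehat\bU\in H^1_{\rm loc}(\R^N\setminus\{0\})$ for which the Fourier integrals giving $I$ and $J$ are finite.
\end{lemma}

\begin{proof}
The formulas for $I$ and $\|\bU\|$ follow from Plancherel's identity. With $W=\rho^m\widehat\bU$, the same identity gives $J=\int|\nabla(\sigma^{\otimes m}\otimes W)|^2d\xi$. Since $\sigma\cdot\partial_l\sigma=0$ and $|\nabla\sigma|^2=(N-1)\rho^{-2}$, all the cross terms vanish pointwise, and
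\[
|\nabla(\sigma^{\otimes m}\otimes W)|^2=|\nabla W|^2+m(N-1)\rho^{-2}|W|^2 .
\]
Therefore
\[
J=\int_{\R\times\bS^{N-1}}\Big(\big|\partial_tu-\tfrac{N-2}{2}u\big|^2+|\nabla_\sigma u|^2+m(N-1)|u|^2\Big)dt\,d\sigma .
\]
If this integral is finite, then $u\in L^2$ because $\gamma_0>0$, and hence $u\in H^1$. So the cross term in the first square has integral zero, and Lemma \ref{lem:sphere} gives the formula for $J$. By \eqref{cyl}, the finite sums $\sum u_iY_i$ with $u_i\in C_c^\infty(\R)$ are dense in the space in the statement. They correspond to fields with $\widehat\bU\in C_c^\infty(\R^N\setminus\{0\})$, which completes the proof.
\end{proof}

\subsection{The blocks}\label{sec:blocks}
The $i$-th \emph{block} is the space of the fields with $u=u_i(t)Y_i(\sigma)$. Let $\bE_{ij}$ be the field with $u=e_j(t)Y_i(\sigma)$, where $e_j$ is formed with $\nu=\nu_i$. Up to normalization it is the field \eqref{modes}, and its level is
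\[
\ell_{ij}:=\nu_i-\nu_0+2|\alpha|j .
\]
By Lemmas \ref{lem:lag}(i) and \ref{lem:cyl}, the $\bE_{ij}$ are orthonormal for $\|\cdot\|$, every $\bU\in\cX$ has an expansion $\bU=\sum a_{ij}\bE_{ij}$ with real coefficients, and
\begin{equation}\label{diag}
\|\bU\|^2=\sum_{i,j}a_{ij}^2,\qquad\tfrac12\delta_2(\bU)=\sum_{i,j}\ell_{ij}a_{ij}^2,\qquad\dist^2(\bU,\cG_n)=\sum_{\ell_{ij}>\tau_n}a_{ij}^2 .
\end{equation}

We compare this with \cite{DDLLN2}, where $m=\alpha=1$. The poloidal fields of that paper have the form $x\Delta f-\nabla(x\cdot\nabla f+(N-2)f)$, with Fourier transform $-\ii\rho\nabla_\sigma\widehat f$. So the spaces $\cY_{P,k}$ and $\cY_{T,k}$ correspond to its poloidal and toroidal fields of degree $k$. The fields $\bE_{i0}$ minimize $\delta_2/\|\cdot\|^2$ in their blocks. Hence they span the families with Kummer profiles of \cite{DDLLN2}. The levels of that paper are twice ours.

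\subsection{The dilations}
The dilation $\bU\mapsto\bU_\lambda$ acts by $u\mapsto\lambda^{-\alpha}u(t-\log\lambda,\sigma)$. It preserves every block, it multiplies $I$ by $\lambda^{2\alpha}$, and it multiplies $J$ by $\lambda^{-2\alpha}$. Hence, as in \cite{DDLLN2},
\begin{equation}\label{transfer}
\delta_1(\bU)=\tfrac12\delta_2(\bU_{\lambda_*})=\tfrac12\min_{\lambda>0}\delta_2(\bU_\lambda),\qquad\bU\ne0 .
\end{equation}
The numbers $\dist(\bU,\cG_n^{\dil})$ are invariant under the dilations. So an inequality of the form \eqref{chain} holds on $\cX$ if and only if it holds on $\cX$ with $\frac12\delta_2$ in place of $\delta_1$.

\section{The sharp constant and the complete chain--Proofs of Theorem \ref{thm:sharp} and Theorem \ref{thm:sum}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \eqref{diag}, $\delta_2\ge0$, with equality exactly on $\cG_0$. By \eqref{transfer}, $\delta_1\ge0$, with equality exactly on $\cG_0^{\dil}$. The form of these fields follows from \eqref{modes} with $j=0$ and from the description of $\cY_{P,1}$ and $\cY_{T,1}$ in the proof of Lemma \ref{lem:sphere}.
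\end{proof}

The same argument shows that $|\alpha|+\nu(\gamma)$ is the sharp constant on the poloidal, or the toroidal, fields of a given degree.

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Let $\eta_n\ge0$, and let $k(i,j)$ be the index with $\tau_{k(i,j)}=\ell_{ij}$. By \eqref{diag},
\begin{equation}\label{abel}
\sum_{n\ge1}\eta_n\dist^2(\bU,\cG_{n-1})=\sum_{i,j}\big(\eta_1+\dots+\eta_{k(i,j)}\big)a_{ij}^2 .
\end{equation}
For $\eta_n=\tau_n-\tau_{n-1}$ the right-hand side is $\frac12\delta_2(\bU)$. This is the first identity, and the second one follows from \eqref{transfer}.
\end{proof}

\section{The stability with the deficit $\delta_1$--Proof of Theorem \ref{thm:prod}}\label{sec:prod}

The next lemma shows that a large component in one block fixes the scale in all the other blocks.

\begin{lemma}\label{lem:pin}
Suppose that $\bE_{i0}\in\cG_n$, and that $\bW\in\cX$ has no component in the $i$-th block. Then
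\[
\lim_{M\to\infty}\dist(M\bE_{i0}+\bW,\cG_n^{\dil})=\dist(\bW,\cG_n).
\]
\end{lemma}

\begin{proof}
The space $\cG_n$ is the sum of its intersections with the blocks, and the dilations are isometries which preserve the blocks. Hence
\[
\dist^2(M\bE_{i0}+\bW,\cG_n^{\dil})=\inf_{\lambda>0}\big(M^2f_1(\lambda)+f_2(\lambda)\big),
\]
where $f_1(\lambda)=\dist^2((\bE_{i0})_\lambda,\cG_n)$ and $f_2(\lambda)=\dist^2(\bW_\lambda,\cG_n)$. Both functions are continuous. Let $j_0$ be the largest $j$ with $\bE_{ij}\in\cG_n$. By Lemma \ref{lem:lag}(ii), with $\nu=\nu_i$,
\[
f_1(\lambda)=(1-\theta^2)^\kappa\sum_{j>j_0}b_j^2\theta^{2j}=1-(1-\theta^2)^\kappa\sum_{j\le j_0}b_j^2\theta^{2j}.
\]
So $f_1$ vanishes only at $\lambda=1$, and it tends to $1$ as $\lambda\to0$ and as $\lambda\to\infty$. It is therefore bounded away from zero outside every neighborhood of $\lambda=1$. Thus the infimum tends to $f_2(1)$.
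\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
Suppose that $\eta_1+\dots+\eta_n\le\tau_n$ for all $n$. Since $\cG_{n-1}\subset\cG_{n-1}^{\dil}$, \eqref{abel} shows that the right-hand side of \eqref{chain} is at most $\frac12\delta_2(\bU)$. By the remark after \eqref{transfer}, this proves \eqref{chain}.

Conversely, let $N\ge3$ and suppose that \eqref{chain} holds. Fix $n\ge1$, and choose $(i,j)$ with $\ell_{ij}=\tau_n$. Choose $i'\in\{0,1\}$ with $i'\ne i$. Since $\gamma_1=\gamma_0$, we have $\bE_{i'0}\in\cG_0$. For $\bU=M\bE_{i'0}+\bE_{ij}$ we get $\delta_1(\bU)\le\frac12\delta_2(\bU)=\tau_n$. By Lemma \ref{lem:pin}, $\dist(\bU,\cG_{k-1}^{\dil})\to1$ as $M\to\infty$ for $1\le k\le n$. Hence $\eta_1+\dots+\eta_n\le\tau_n$.
\end{proof}

\section{The optimal last constant in dimension two--Proof of Theorem \ref{thm:two}}\label{sec:two}

\subsection{The equation for $S$}
Let $\kappa\ge1$ and $b_j^2=(\kappa)_j/j!$. We set
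\[
\mu_\kappa:=\max_{0<z<1}\kappa z(1-z)^\kappa=\Big(\frac{\kappa}{\kappa+1}\Big)^{\kappa+1}.
\]
This number increases with $\kappa$, and $\mu_\kappa<1/e$.

\begin{lemma}\label{lem:root}
The supremum in \eqref{Phi} is attained at a point $z_0\in(0,\frac1{\kappa+1}]$. The equation \eqref{root} has exactly one solution $S=S(\kappa,h)$ in $(2,4)$. This solution is nondecreasing in $h$, and
\begin{equation}\label{Sbounds}
S\le2+\frac he,\qquad S\le\frac{2}{1-\mu_\kappa}<\frac{19}{6}.
\end{equation}
\end{lemma}

\begin{proof}
The function in \eqref{Phi} is the product of $z(1-z)^\kappa$ and
\[
\frac{\kappa}{S-2}-\sum_{j\ge3\ \mathrm{odd}}\frac{b_j^2z^{j-1}}{2j-S}.
\]
The first factor decreases for $z\ge\frac1{\kappa+1}$. The second one is decreasing and positive near $0$. This proves the first claim, and it gives $0<\Phi_\kappa(S)\le\mu_\kappa/(S-2)$.

The coefficients $1/(S-2j)$ and $S/(S-2j)$, with $j$ odd, are strictly decreasing in $S\in(2,4]$. So $\Phi_\kappa(S)$ and $S\Phi_\kappa(S)$ are continuous and strictly decreasing. They tend to $\infty$ as $S\downarrow2$, and $4\Phi_\kappa(4)<2/e<1$. This gives existence, uniqueness and monotonicity. Finally, \eqref{root} implies $S-2\le\min\{h,S\}\mu_\kappa$, and \eqref{Sbounds} follows.
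\end{proof}

\subsection{A sharp inequality for power series}
For a real sequence $(a_j)_{j\ge0}$ with $\sum ja_j^2<\infty$, let
\[
F(\theta):=(1-\theta^2)^{\kappa/2}\sum_{j\ge0}b_ja_j\theta^j,\qquad-1<\theta<1 .
\]

\begin{proposition}\label{prop:key}
Let $\kappa\ge1$, $2<S<4$ and $0<h\le S$, and suppose that $h\Phi_\kappa(S)=1$. Then
\begin{equation}\label{key}
ha_0^2+\sum_{j\ge1}(S-2j)a_j^2\ \le\ h\sup_{|\theta|<1}F(\theta)^2 .
\end{equation}
Equality holds for a sequence $a^*$ with $a_j^*=0$ for all even $j$ and $a_j^*\ne0$ for all odd $j$.
\end{proposition}

We fix some notation for the proof. Note that $S=S(\kappa,h)$, so \eqref{Sbounds} applies. Let $d_0=h$ and $d_j=S-2j$ for $j\ge1$. Only $d_0$ and $d_1$ are positive. Let
\[
w(z):=(1-z)^{-\kappa}=\sum_{j\ge0}b_j^2z^j,\qquad\psi(z):=h\sum_{j\ge0}\frac{b_j^2z^j}{d_j},\qquad\chi:=w-\psi ,
\]
and let $\psi_e$ and $\psi_o$ be the even and the odd part of $\psi$. The hypothesis says that $\psi_o\le w$ on $(0,1)$, with equality at $z_0$. Hence
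\begin{equation}\label{atz0}
\chi(z_0)=-\psi_e(z_0),\qquad-\psi(-z_0)=w(z_0)+\chi(z_0).
\end{equation}
We put $\theta_0=\sqrt{z_0}$ and $\omega_j=b_j^2z_0^j$. Then
\[
\chi(rz_0)=-Br+\sum_{j\ge2}\beta_jr^j,\qquad B:=\Big(\frac{h}{S-2}-1\Big)\omega_1,\quad\beta_j:=\Big(1+\frac{h}{2j-S}\Big)\omega_j .
\]
In particular, $\chi$ is convex on $[0,1)$ and $\chi(0)=0$. Since $\frac{h}{S-2}\omega_1\ge\psi_o(z_0)=w(z_0)$ and $h\le S$,
\begin{equation}\label{coef}
B\ge1+\sum_{j\ge2}\omega_j,\qquad0<\beta_j\le\frac{2j}{2j-S}\,\omega_j\quad(j\ge2).
\end{equation}
From $z_0\le\frac1{\kappa+1}$ and $\kappa\ge1$ we also get
\begin{equation}\label{omega}
\omega_2\le\frac{\kappa}{2(\kappa+1)}<\frac12,\qquad\frac{\omega_{j+1}}{\omega_j}\le\frac{\kappa+j}{(j+1)(\kappa+1)}\le\frac12\quad(j\ge1).
\end{equation}

The next lemma is needed only in the case $\chi(z_0)>0$.

\begin{lemma}\label{lem:shift}
Suppose that $\chi(z_0)>0$. Then $z_0<\frac13$, and there is $s_1\in(0,\log\frac85]$ with $\chi(z_0e^{-s_1})=0$. Moreover, for $0\le s\le\log\frac85$,
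\begin{equation}\label{shift}
\tfrac12\big(e^{4s}\chi(z_0e^{-s})+e^{-4s}\chi(z_0e^s)\big)+\sqrt{w(z_0e^{-s})\,w(z_0e^s)}\ \le\ \chi(z_0)+w(z_0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: $\kappa>2$.} Suppose that $\kappa\le2$. Then $\mu_\kappa\le\frac8{27}$, so $S\le\frac{54}{19}$ by \eqref{Sbounds}. Thus $\frac{h}{4-S}\le\frac{27}{11}$, and $\frac{h}{2j-S}<1$ for $j\ge4$. By \eqref{omega}, $\omega_2\le\frac13$ and $\omega_4+\omega_6+\dots\le\frac19$. Hence
\[
\chi(z_0)=-1+\sum_{j\ge2\ \mathrm{even}}\frac{h\,\omega_j}{2j-S}\le-1+\frac9{11}+\frac19<0 ,
\]
a contradiction. So $\kappa>2$, and $z_0\le\varepsilon:=\frac1{\kappa+1}<\frac13$. For $j\ge4$,
\[
\omega_j\le\frac{(\kappa)_j\,\varepsilon^j}{j!}=\frac1{j!}\,(1-\varepsilon^2)(1+2\varepsilon)\prod_{l=3}^{j-2}(1+l\varepsilon).
\]
The right-hand side increases with $\varepsilon\in[0,\frac13]$. Its value at $\varepsilon=\frac13$ gives
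\begin{equation}\label{tail}
\omega_j\le(j+1)3^{-j}\qquad(j\ge4).
\end{equation}

\emph{Step 2: the point $s_1$.} Since $S<\frac{19}6$, \eqref{coef} gives
\begin{equation}\label{beta}
\beta_2\le\tfrac{24}{5}\omega_2,\qquad\beta_j\le\tfrac{36}{17}\omega_j\quad(j\ge3),\qquad\beta_j\le\tfrac32\omega_j\quad(j\ge5).
\end{equation}
Therefore
\[
\sum_{j\ge2}\beta_j\big(\tfrac58\big)^{j-1}\le3\omega_2+\sum_{j\ge3}\omega_j\le1+\sum_{j\ge2}\omega_j\le B .
\]
This says that $\chi(\frac58z_0)\le0$, so $s_1$ exists.

\emph{Step 3: proof of \eqref{shift}.} We may assume $s>0$. Let $v_k=\cosh(ks)-1$. By the AM-GM inequality,
\[
\sqrt{w(z_0e^{-s})\,w(z_0e^s)}\le\tfrac12\big(e^sw(z_0e^{-s})+e^{-s}w(z_0e^s)\big)=w(z_0)+v_1+\sum_{j\ge2}\omega_jv_{j-1}.
\]
The first term in \eqref{shift} equals $\chi(z_0)-Bv_3+\sum_{j\ge2}\beta_jv_{|j-4|}$. Let
\[
r_k:=\frac{v_k}{v_3}=\frac{\sinh^2(ks/2)}{\sinh^2(3s/2)}.
\]
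By the lower bound for $B$ in \eqref{coef}, it is enough to prove that
\begin{equation}\label{goal}
r_1+\sum_{j\ge2}\big(\omega_jr_{j-1}+\beta_jr_{|j-4|}-\omega_j\big)\le1 .
\end{equation}
By the convexity of $\sinh$, $r_1\le\frac19$ and $r_2\le\frac49$. For $k\ge3$, $r_k$ is nondecreasing in $s$, because $x\coth x$ is increasing. At $e^s=\frac85$ we have $v_k\le\frac12(\frac85)^k$ and $v_3>\frac76$. Hence $r_k\le\frac37(\frac85)^k$ for all $k\ge1$.

We now use \eqref{omega}, \eqref{tail} and \eqref{beta}. The term $j=2$ in \eqref{goal} is at most $\frac12(\frac19+\frac{24}5\cdot\frac49-1)=\frac{28}{45}$. The term $j=3$ is at most $\omega_3(\frac49+\frac4{17}-1)<0$. The term $j=4$ is zero. The sum of the other terms is at most
\[
\frac37\Big(\frac58+\frac32\Big(\frac58\Big)^4\Big)\sum_{j\ge5}(j+1)\Big(\frac8{15}\Big)^j\le\frac37\cdot\frac78\cdot\frac23=\frac14 ,
\]
since the last series equals $\frac{750}{49}(\frac8{15})^5<\frac23$. Finally, $\frac19+\frac{28}{45}+\frac14=\frac{59}{60}<1$.
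\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\emph{Step 1: test functionals.} For $\theta_1,\theta_2\in[0,1)$ and $Q\ge0$, let
\[
\zeta_j:=b_j\big(\theta_1^j-Q(-\theta_2)^j\big),\qquad K:=\sqrt{w(\theta_1^2)}+Q\sqrt{w(\theta_2^2)}.
\]
By the definition of $F$,
\begin{equation}\label{dual}
\Big|\sum_j\zeta_ja_j\Big|\le K\sup|F| .
\end{equation}
Let $R:=h\sum_j\zeta_j^2/d_j-K^2$. Expanding the squares gives
\begin{equation}\label{R}
R=-\chi(\theta_1^2)-Q^2\chi(\theta_2^2)+2Q\Big(-\psi(-\theta_1\theta_2)-\sqrt{w(\theta_1^2)\,w(\theta_2^2)}\Big).
\end{equation}

\emph{Step 2: a path.} We claim that there is a continuous path of triples $(\theta_1,\theta_2,Q)$ along which $R\ge0$, which starts with $\theta_1=Q=0$ and ends at $(\theta_0,\theta_0,1)$.

Suppose first that $\chi(z_0)\le0$. We fix $\theta_2=\theta_0$. With $Q=0$, we move $\theta_1$ from $0$ to $\theta_0$. Here $R=-\chi(\theta_1^2)\ge0$ by convexity. Then we move $Q$ from $0$ to $1$. Here $R=-\chi(z_0)(1-Q)^2\ge0$ by \eqref{atz0}.

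Suppose next that $\chi(z_0)>0$, and let $s_1$ be as in Lemma \ref{lem:shift}. The path has three pieces.
\begin{itemize}
\item[(a)] With $Q=0$ and $\theta_2=\theta_0e^{s_1/2}$, we move $\theta_1$ from $0$ to $\theta_0e^{-s_1/2}$.
\item[(b)] We move $Q$ from $0$ to $e^{-4s_1}$.
\item[(c)] We follow $(\theta_0e^{-s/2},\theta_0e^{s/2},e^{-4s})$ as $s$ decreases from $s_1$ to $0$.
\end{itemize}
On (a), $R\ge0$ by convexity, as before. On (c) we have $\theta_1\theta_2=z_0$. So by \eqref{atz0} and \eqref{R}, $R/(2Q)$ is the right-hand side of \eqref{shift} minus its left-hand side, which is nonnegative. On (b), $\chi(\theta_2^2)>0$ by convexity, so $R$ is concave in $Q$. It is nonnegative at both ends, and hence on all of (b). The claim is proved.

\emph{Step 3: the choice of a point.} Both sides of \eqref{key} are unchanged when $a_j$ is replaced by $-a_j$ or by $(-1)^ja_j$. So we may assume that $a_0,a_1\ge0$. At the start of the path $(\zeta_0,\zeta_1)=(1,0)$, and at its end $(\zeta_0,\zeta_1)=(0,2b_1\theta_0)$. Hence $d_0a_0\zeta_1=d_1a_1\zeta_0$ at some point of the path. At this point, define $X_1,X_2,Z_1,Z_2\ge0$ by
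\[
X_1^2=d_0a_0^2+d_1a_1^2,\quad X_2^2=\sum_{j\ge2}|d_j|a_j^2,\quad Z_1^2=\frac{\zeta_0^2}{d_0}+\frac{\zeta_1^2}{d_1},\quad Z_2^2=\sum_{j\ge2}\frac{\zeta_j^2}{|d_j|}.
\]
The left-hand side of \eqref{key} is $X_1^2-X_2^2$, and we may assume that it is positive. Since $R\ge0$, we have $Z_1^2-Z_2^2\ge K^2/h$. The choice of the point gives $|\zeta_0a_0+\zeta_1a_1|=X_1Z_1$. By the Cauchy--Schwarz inequality and Acz\'el's elementary inequality \cite{Acz56},
\[
\Big|\sum_j\zeta_ja_j\Big|\ge X_1Z_1-X_2Z_2\ge\sqrt{(X_1^2-X_2^2)(Z_1^2-Z_2^2)}\ge K\sqrt{(X_1^2-X_2^2)/h}.
\]
Together with \eqref{dual}, this proves \eqref{key}.

\emph{Step 4: equality.} Let $a_j^*=hb_j\theta_0^j/d_j$ for odd $j$, and $a_j^*=0$ for even $j$. The left-hand side of \eqref{key} is $h\psi_o(z_0)=hw(z_0)$, and $F(\theta)=(1-\theta^2)^{\kappa/2}\psi_o(\theta\theta_0)$. On $[0,1)$ we have $\psi_o\le w$. We also have $\psi_o\ge-\frac{h}{6-S}\cdot\frac w2\ge-w$, because the odd part of $w$ is at most $w/2$. Since $(1-\theta^2)(1-\theta_0^2)\le(1-|\theta|\theta_0)^2$,
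\[
F(\theta)^2\le(1-\theta^2)^\kappa(1-|\theta|\theta_0)^{-2\kappa}\le w(z_0).
\]
So equality holds in \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
For $N=2$, $\nu_0=\sqrt{m+1}$ is simple, and the other $\nu_i$ are the numbers $\sqrt{m+1+k^2}$, $k\ge1$. Thus $\kappa=1+\nu_0/|\alpha|$, $g=\ell_{10}$, and $g^*$ is the smallest $\ell_{i0}$ which is at least $2|\alpha|$. The spaces $\cG_k$, $k\le n-1$, are spanned by fields $\bE_{i0}$. Let
\[
S=S(\kappa,g/|\alpha|),\qquad h=\min\{g/|\alpha|,S\}.
\]

We write $\bU=\bV+\bW$, where $\bV=\sum_ja_j\bE_{0j}$ and $\bW=\sum_{i\ge1}\sum_ja_{ij}\bE_{ij}$. By Lemma \ref{lem:lag}(ii), the inner product of $\bV$ and $(\bE_{00})_\lambda$ is $F(\theta)$. Since $\cG_0=\R\bE_{00}$,
\[
\dist^2(\bU,\cG_0^{\dil})=D+\|\bW\|^2,\qquad D:=\sum_ja_j^2-\sup F^2 .
\]
Proposition \ref{prop:key} can now be written as
\begin{equation}\label{keyV}
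\tfrac12\delta_2(\bV)=|\alpha|\sum_j2ja_j^2\ \ge\ |\alpha|h\,D+|\alpha|(S-h)\sum_{j\ge1}a_j^2 .
\end{equation}
Equality holds for $\bV^*:=\sum_ja_j^*\bE_{0j}\in\cX$.

\emph{The inequality.} It is enough to prove \eqref{chain2} for $\tau=\tau^*$, with $\frac12\delta_2$ in place of $\delta_1$. If $n=1$, then $g^*=g$ and $\tau^*=|\alpha|h$. The inequality follows from \eqref{keyV} and $\frac12\delta_2(\bW)\ge g\|\bW\|^2$.

Let $n\ge2$. Then $\tau_1=g<2|\alpha|$, so $|\alpha|h=g$. We keep the first distance in \eqref{chain2}, and we bound the other ones by the distances to the spaces $\cG_k$. Their coefficients are positive, since $\tau^*\ge2|\alpha|$. So the right-hand side is at most
\[
gD+(\tau^*-g)\sum_{j\ge1}a_j^2+\sum_{i\ge1,\ \ell_{ij}\le\tau_{n-1}}\ell_{ij}a_{ij}^2+\sum_{i\ge1,\ \ell_{ij}>\tau_{n-1}}\tau^*a_{ij}^2 .
\]
The first two terms add up to at most $\frac12\delta_2(\bV)$, by \eqref{keyV}. In the last sum we have $\ell_{ij}\ge\tau^*$. Indeed, $\ell_{ij}\ge g^*$ if $j=0$, and $\ell_{ij}\ge g+2|\alpha|>|\alpha|S$ if $j\ge1$, by \eqref{Sbounds}. So the last two sums add up to at most $\frac12\delta_2(\bW)$.

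\emph{The sharpness.} Suppose that \eqref{chain2} holds. Take $\bU=\bE_{i0}$ with $\ell_{i0}=g^*$. Its block is orthogonal to all the dilates of $\cG_{n-1}$, so all the distances are $1$. Hence $\tau\le g^*$. It remains to show that $\tau\le|\alpha|S$ when $|\alpha|S<g^*$.

If $n=1$, then $h=S$, and $\frac12\delta_2(\bV^*)=|\alpha|S\dist^2(\bV^*,\cG_0^{\dil})>0$. This gives $\tau\le|\alpha|S$.

If $n\ge2$, take $\bU=M\bE_{10}+\bV^*$, and let $D$ be formed with $\bV^*$. Since $a_0^*=0$, the equality in \eqref{keyV} gives
\[
\delta_1(\bU)\le\tfrac12\delta_2(\bU)=g(M^2+D)+(|\alpha|S-g)\|\bV^*\|^2 .
\]
The first term on the right-hand side of \eqref{chain2} is exactly $g(M^2+D)$. By Lemma \ref{lem:pin}, $\dist(\bU,\cG_k^{\dil})\to\dist(\bV^*,\cG_k)$ as $M\to\infty$, for every $k\ge1$. This limit is $\|\bV^*\|$ for $k\le n-1$. Hence $\tau-g\le|\alpha|S-g$.

For $\tau=|\alpha|S$, the difference between the two sides of \eqref{chain2} tends to zero along this family. Since infinitely many $a_j^*$ are nonzero, no distance $\dist(\bU,\cG_k^{\dil})$ tends to zero. This proves the last statement. \qed

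\begin{proof}[Proof of Corollary \ref{cor:first}]
We have $\tau_1=\min\{g,2|\alpha|\}$, so the case $N\ge3$ follows from Theorem \ref{thm:prod}. Let $N=2$. If $g<2|\alpha|$, then the constant $g$ is admissible by Theorem \ref{thm:prod}, and the field $\bE_{10}$ shows that it is the best one. Otherwise we apply Theorem \ref{thm:two} with $n=1$, and we use
\[
\min\{h,S(\kappa,h)\}=\min\{h,S(\kappa,\infty)\}.
\]
To see this identity, note that $S(\kappa,h)=S(\kappa,\infty)$ if $h\ge S(\kappa,h)$, by \eqref{root}, and that $S(\kappa,h)\le S(\kappa,\infty)$ in all cases.
\end{proof}

\section{Differential forms}\label{sec:forms}

Sections \ref{sec:proofs}--\ref{sec:two} use the constraint only through \eqref{cyl}, with $0<\nu_0\le\nu_1\le\cdots\to\infty$. The only distinction that matters is whether $\nu_1=\nu_0$ or $\nu_1>\nu_0$. We apply this to real $p$-forms $\bU$ on $\R^N$ with $d^*\bU=0$, where $0\le p\le N-1$. The values $p=0$, $p=1$ and $p=N-1$ correspond to scalar functions, solenoidal fields and curl-free fields. The space $\cX$ and the three integrals are defined as before.

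\begin{theorem}\label{thm:forms}
Let $(N,m,p)\ne(2,0,0)$. The inequality \eqref{main} holds for coclosed $p$-forms with
\[
\nu_0=\nu\big(\min\{2p,N-1\}\big),
\]
and the constant is sharp. With the levels and the spaces $\cG_n$ formed from the eigenforms in the proof below, equality holds exactly on $\cG_0^{\dil}$, and Theorem \ref{thm:sum} holds. The condition in Theorem \ref{thm:prod} is sufficient for all $p$, and it is necessary for $1\le p\le N-2$. For $p=0$ and $p=N-1$, Theorem \ref{thm:two} holds with $\kappa=1+\nu_0/|\alpha|$, $g=\nu_1-\nu_0$, and $g^*$ the smallest $\nu_i-\nu_0$ which is at least $2|\alpha|$.
\end{theorem}

\begin{proof}
The constraint says that the interior product of $\xi$ and $\widehat\bU$ vanishes. So $u(t,\cdot)$ is a $p$-form $Y$ on $\bS^{N-1}$. Let $\nabla^{\bS}$ be the covariant derivative. The Gauss formula gives $|\nabla_\sigma Y|^2=|\nabla^{\bS}Y|^2+p|Y|^2$. The Weitzenb\"ock formula then gives
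\[
\int_{\bS^{N-1}}|\nabla_\sigma Y|^2d\sigma=\int_{\bS^{N-1}}\big(|dY|^2+|d^*Y|^2-p(N-2-p)|Y|^2\big)d\sigma .
\]
We use the spectrum of the Hodge Laplacian on $\bS^{N-1}$, see \cite{IT78}. On the coexact $p$-forms ($p\le N-2$) the eigenvalues are $(k+p)(k+N-2-p)$, $k\ge1$. On the exact $p$-forms ($p\ge1$) they are $(k+p-1)(k+N-1-p)$, $k\ge1$. For $k=1$ the multiplicities are $\binom N{p+1}$ and $\binom Np$. The harmonic forms are the constants and the multiples of the volume form.

So the numbers $\gamma_i$ are $c_k$ on the coexact forms and $c_k+2p-N+1$ on the exact forms. There is also the simple value $0$ if $p=0$, and the simple value $N-1$ if $p=N-1$. Hence $\gamma_0=\min\{2p,N-1\}$, and $\gamma_0$ is simple exactly when $p\in\{0,N-1\}$. Each eigenspace is invariant under $Y\mapsto\overline{Y(-\,\cdot)}$, so the reality condition selects a real subspace whose dimension is the multiplicity. The computation in Lemma \ref{lem:cyl} now gives \eqref{cyl} on the dense class $\widehat\bU\in C_c^\infty(\R^N\setminus\{0\})$, and hence on $\cX$. Since $\nu_0>0$, the proofs in Sections \ref{sec:proofs}--\ref{sec:two} apply without change.
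\end{proof}

For $p=0$ and $p=N-1$, the sharp constant in Theorem \ref{thm:forms} was found in \cite{HLZ} when $\alpha=1$. For $p=0$ and $m\in\{0,1\}$ it was found in \cite{DLLN2}, together with finite stability chains.

\end{document}
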